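\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathfrak f}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Kul}{\mathrm{Kul}}
\newcommand{\dist}{\operatorname{dist}}

\title[Parabolic and solvable groups]{Discrete parabolic and solvable groups in $\PSL(n+1,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrera, Cano, Navarrete and Seade showed that the Kulkarni limit set of a purely parabolic discrete subgroup of $\PSL(3,\C)$ is a line, a cone of lines over a circle, or the whole plane. We extend their theorem to every dimension and to every virtually solvable discrete group. The limit set is semi-algebraic and is determined by an explicit real Lie algebra. It is either nowhere dense or all of $\PP^n$, and the first case occurs exactly when the group is complex Kleinian. A linear algebra condition decides between the two cases, and it gives the sharp bound $2n$ for the rank of a solvable complex Kleinian group. Only finitely many topological types of limit set occur in each dimension, although every closed manifold is the base of a conical limit set in some dimension. The method also applies to lattices in closed connected subgroups of $\PSL(n+1,\C)$.
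\end{abstract}

\maketitle

\section*{Introduction}

An element of $\PSL(n+1,\C)$ is \emph{loxodromic} if its lifts to $\SL(n+1,\C)$ have an eigenvalue off the unit circle. Otherwise it is \emph{elliptic} or \emph{parabolic}, according as the lifts are diagonalizable or not. A discrete group is \emph{purely parabolic} if all its non-trivial elements are parabolic. It is \emph{complex Kleinian} \cite{SV} if it acts properly discontinuously on a non-empty invariant open subset of $\PP^n=\PP^n_\C$. We call such a subset a \emph{domain} of the group.

Barrera, Cano, Navarrete and Seade \cite{BCNS} classified the purely parabolic discrete groups for $n=2$. These groups are virtually unipotent, apart from one Abelian family. Their Kulkarni limit set $\Lambda_\Kul$ is a line, a cone of lines over a circle, or $\PP^2$. Their rank is at most $6$, and at most $4$ if they are complex Kleinian. The proof goes through normal forms for five families of groups.

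In this work we treat all $n$, and we allow loxodromic elements. The normal forms are replaced by one invariant. By the Jordan decomposition, a lift of $\gamma\in\PSL(n+1,\C)$ can be written uniquely as $e\exp X_\gamma$, where $e$ is elliptic, $X_\gamma$ has real eigenvalues, and the two commute. The traceless matrix $X_\gamma$ does not depend on the lift. For a virtually solvable discrete group $\Gamma$ we set
\[
\f=\f(\Gamma)=\operatorname{Span}_\R\{X_\gamma:\gamma\in\Gamma\},
\]
\[
S(\f)=\{[v]\in\PP^n : v\text{ is an eigenvector of some }X\in\f\setminus\{0\}\}.
\]
Such a group is virtually polycyclic, and by its \emph{rank} we mean its Hirsch length. Dimensions are real, except those of complex vector spaces and projective subspaces. The sets $L_0,L_1,L_2$ that make up $\Lambda_\Kul$ are recalled in Section \ref{s:prel}.

\begin{theorem}\label{t:main}
Let $\Gamma\subset\PSL(n+1,\C)$ be an infinite discrete group that has no loxodromic elements or, more generally, is virtually solvable. Then $\f$ is a Lie algebra whose dimension is the rank of $\Gamma$, and:
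\begin{enumerate}
\item The set $\Lambda_\Kul(\Gamma)$ is semi-algebraic and depends only on $\f$. Moreover $L_0(\Gamma)\cup L_1(\Gamma)=S(\f)$.
\item Exactly one of the following holds:
\begin{enumerate}
\item $S(\f)=\PP^n$. Then $\Lambda_\Kul(\Gamma)=\PP^n$ and $\Gamma$ is not complex Kleinian.
\item $S(\f)\neq\PP^n$. Then $\dim\Lambda_\Kul(\Gamma)\le 2n-1$, so $\Omega_\Kul(\Gamma)$ is a dense domain.
\end{enumerate}
\item If $\Gamma$ is complex Kleinian, its rank is at most $2n$, and this bound is sharp. In case of equality, $\Lambda_\Kul(\Gamma)=S(\f)$, the set $\Omega_\Kul(\Gamma)$ is the largest domain, and $\Omega_\Kul(\Gamma)/\Gamma$ is compact.
\item For each $n$, the pairs $(\PP^n,\Lambda_\Kul(\Gamma))$ fall into finitely many homeomorphism types.
\end{enumerate}
\end{theorem}

For parabolic groups one can say more.

\begin{theorem}\label{t:par}
Let $n\ge2$ and let $\Gamma\subset\PSL(n+1,\C)$ be an infinite discrete group without loxodromic elements. Then $F=\exp\f$ is unipotent, and:
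\begin{enumerate}
\item $\Gamma$ has a finite index subgroup of the form $\{\rho(\delta)\delta:\delta\in\Delta\}$, where $\Delta$ is a lattice in $F$ and $\rho$ is a morphism from $\Delta$ to a compact torus centralizing $F$. Every group of this form, with $F$ connected and unipotent, is discrete and purely parabolic. The rank is at most $n(n+1)$, and this bound is sharp.
\item $\Lambda_\Kul(\Gamma)$ is a union of complex lines. Each point of $S(\f)$ lies in a projective subspace of dimension $\lfloor n/2\rfloor$ contained in $\Lambda_\Kul(\Gamma)$.
\item If $\Gamma$ is complex Kleinian of rank $2n$, then $\Lambda_\Kul(\Gamma)$ is a hyperplane, $F$ acts simply transitively on its complement, and $\Gamma$ is virtually a lattice in $F$.
\item Let $n=2$. Put $\f$ in upper triangular form and let $\f_0\subset\C^2$ be the set of pairs $(X_{12},X_{13})$ with $X\in\f$ and $X_{23}=0$. Then $\Lambda_\Kul(\Gamma)$ is a line if $\f_0$ lies in a complex line, a cone of lines over a circle if $\f_0$ is a real plane spanning $\C^2$ over $\C$, and $\PP^2$ if $\dim\f_0\ge3$.
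\end{enumerate}
\end{theorem}

Part (1) is essentially classical, see \cite{CG,FG,Ra}. Part (4) recovers the trichotomy of \cite{BCNS}, so the finite list in Theorem \ref{t:main}(4) has three entries for parabolic groups in the plane.

Both theorems rest on the following result. An \emph{envelope} of $\Gamma$ is a connected Lie group, close to being algebraic, in which a finite index subgroup of $\Gamma$ is a lattice (Definition \ref{d:env}).

\begin{theorem}\label{t:env}
Let $\Gamma\subset\PSL(n+1,\C)$ be an infinite discrete group. Assume that it is virtually solvable, or that it is a lattice, uniform or not, in a closed subgroup with finitely many components. Then $\Gamma$ has an envelope $G$. Let $S$ be the set of points of $\PP^n$ with non-compact stabilizer in $G$. Then:
\begin{enumerate}
\item $L_0(\Gamma)\cup L_1(\Gamma)=S$, and every domain of $\Gamma$ is disjoint from $S$.
\item $L_2(\Gamma)$ is the closure of the set of points that are dynamically related under $G$ to a point outside $S$. It has dimension at most $2n-1$.
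\item $S$ and $L_2(\Gamma)$ are semi-algebraic.
\end{enumerate}
Hence $\Gamma$ is complex Kleinian $\Leftrightarrow$ $\Omega_\Kul(\Gamma)\ne\emptyset$ $\Leftrightarrow$ some point of $\PP^n$ has compact stabilizer in $G$.
\end{theorem}

We now compare these results with earlier work. For $n=2$, solvable groups were studied by Toledo-Acosta \cite{To}, who obtained the rank bound $4$ for triangularizable complex Kleinian groups, and in \cite{BCNS2}. For arbitrary $n$, limit sets of cyclic groups were computed by Cano, Loeza and Ucan-Puc \cite{CLU}. Barrera, Montiel and Navarrete \cite{BMN} found semi-algebraic limit sets for subgroups of $\mathrm{SO}(m,1)$ whose classical limit set is the whole sphere. Recently Cano, L\'opez-Flores, Seade and Shaw \cite{CLSS,CLSS2} computed the dynamical relation of an arbitrary divergent sequence on any flag manifold. They express $\Lambda_\Kul$ through $L_0\cup L_1$ and the union of these relations over all sequences in the group. We determine $L_0\cup L_1$ and control the part of that union which enters $\Lambda_\Kul$, for the groups above. To our knowledge Theorems \ref{t:main} and \ref{t:env} are new in this generality, and Theorem \ref{t:main} is new for $n\geq3$ even for unipotent groups.

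The envelope is a variant of the syndetic hull of Fried and Goldman \cite{FG}. Testing properness on a connected group is a standard device, see Kobayashi \cite{Kob}. Stabilizers in a Lie group of points in a domain of one of its lattices are also studied in \cite{DGH}. The main new steps are a dimension count for the dynamical relation (Lemma \ref{l:dim}) and an elimination lemma for logarithms (Lemma \ref{l:log}). The latter is needed because envelopes of solvable groups need not be semi-algebraic.

Section \ref{s:ex} shows what cannot be carried over from the plane. Every closed manifold is the base of a conical limit set, there need not be a largest domain, and the equicontinuity region of a complex Kleinian parabolic group can be empty. We do not list the topological types for any $n\ge3$, and we do not discuss the Conze--Guivarc'h limit set.

\section{Preliminaries}\label{s:prel}

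We replace subgroups of $\PSL(n+1,\C)$ by their preimages in $\SL(n+1,\C)$. This changes neither the rank nor the dynamics. We regard $\SL(n+1,\C)$ as a \emph{real} algebraic group, and $\PP^n$ as the real algebraic set of Hermitian projections of rank one. We write $g_k\to\infty$ if $(g_k)$ leaves every compact set.

\begin{definition}[see \cite{Fr}]
Let $G$ be a closed subgroup. Two points $x,y\in\PP^n$ are \emph{dynamically related} under $G$ if there are $g_k\to\infty$ in $G$ and $x_k\to x$ with $g_kx_k\to y$. We denote the set of such pairs by $D(G)$.
\end{definition}

The set $D(G)$ is symmetric and $(G\times G)$-invariant. The group $G$ acts properly on an invariant open set $\Omega$ if and only if $D(G)$ does not meet $\Omega\times\Omega$.

\begin{definition}[Kulkarni \cite{Ku}]
Let $\Gamma$ be discrete. Then $L_0(\Gamma)$ is the closure of the set of points with infinite stabilizer, and $L_1(\Gamma)$ is the closure of the set of limits $\lim\gamma_kx$ with $x\notin L_0(\Gamma)$ and $\gamma_k\to\infty$ in $\Gamma$. The set $L_2(\Gamma)$ is the closure of the set of accumulation points of translates of compact sets disjoint from $L_0\cup L_1$. That is,
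\[
L_2(\Gamma)=\overline{\{y:(x,y)\in D(\Gamma)\text{ for some }x\notin L_0(\Gamma)\cup L_1(\Gamma)\}} .
\]
Finally $\Lambda_\Kul=L_0\cup L_1\cup L_2$ and $\Omega_\Kul=\PP^n\setminus\Lambda_\Kul$.
\end{definition}

The action on $\Omega_\Kul$ is properly discontinuous. The sets $L_0,L_1,L_2$ do not change on passing to a finite index subgroup $\Gamma_0$, because any sequence in $\Gamma$ has a subsequence in a single coset $\Gamma_0\gamma$.

\subsection{Tame sets}
By the Tarski--Seidenberg theorem, a set described by a first order formula involving semi-algebraic sets is semi-algebraic. We call a set \emph{definable} if it is described by a first order formula in $(\R,+,\cdot,\exp)$ with real parameters. This structure is o-minimal by Wilkie's theorem \cite{Wi}. We therefore have the following facts \cite[Chapters 4 and 9]{vdD}.
\begin{itemize}
\item[(T1)] If $A\neq\emptyset$ is definable, then $\dim(\overline A\setminus A)<\dim A$. Definable bijections preserve dimension.
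\item[(T2)] If $A\subset\R^p\times\R^q$ is definable, then the set of $y\in\R^q$ whose fibre in $A$ has dimension at least $d$ is definable, of dimension at most $\dim A-d$.
\item[(T3)] A definable family of pairs of sets has finitely many homeomorphism types.
\end{itemize}
In the Appendix we also use a theorem of Miller \cite{Mi}.
\begin{itemize}
\item[(T4)] If a real function $u$ is first order definable from $+$, $\cdot$ and the power functions $x\mapsto x^c$, $c\in\R$, then there is $\nu$ with $|u(R)|<R^\nu$ for all large $R$.
\end{itemize}

\subsection{Split groups}
Let $B\subset\SL(n+1,\C)$ be the group of upper triangular matrices with positive diagonal, and let $\mathfrak b$ be its Lie algebra. A \emph{split group} is a connected Lie subgroup $F$ of a conjugate of $B$. It is closed, and $\exp$ is a diffeomorphism from its Lie algebra $\f$ onto $F$. The map $\exp:\mathfrak b\to B$ is definable, as one sees from the Jordan decomposition.

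We define $S(\f)$ as in the Introduction. A matrix $X\in\mathfrak b$ has the same eigenvectors as $\exp X$. Hence $S(\f)$ is the set of points with non-trivial stabilizer in $F$, and every orbit outside $S(\f)$ has dimension $d=\dim\f$.

If $X_1,\dots,X_d$ is a basis of $\f$, then $[v]\in S(\f)$ if and only if the bivectors $X_jv\wedge v$ are linearly dependent over $\R$. This is the vanishing of a Gram determinant. So $S(\f)$ is a real algebraic set, and a projective subspace is either contained in it or meets it in a nowhere dense subset.

\section{Some families of purely parabolic groups}\label{s:ex}

The examples in this section use Theorem \ref{t:main}(1),(2) and Theorem \ref{t:env}(2), whose proofs do not depend on them.

\begin{example}[Cone groups]\label{e:cone}
Write $\C^{n+1}=\C^p\oplus\C^q$ and let $\mathfrak v\neq 0$ be a real subspace of $\operatorname{Hom}(\C^p,\C^q)$. Let $F$ be the group of maps $(z,w)\mapsto(z,w+Az)$ with $A\in\mathfrak v$, and let $\Gamma$ be a lattice in $F$. Then
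\[
S(\f)=\{[z:w]:Az=0\text{ for some }A\in\mathfrak v\setminus\{0\}\}
\]
is a cone with vertex $\PP(\C^q)$. If $[z:w]\notin S(\f)$, there is $c>0$ with $|Az'|\ge c\|A\|$ for all $A\in\mathfrak v$ and all $z'$ near $z$. So $[z:w]$ is related only to points of the vertex. Hence $F$ acts properly outside $S(\f)$, and $\Lambda_\Kul(\Gamma)=S(\f)$.

Taking $p=1$ and $\mathfrak v=\C^n$ gives a complex Kleinian group of rank $2n$. Taking $q=\lfloor n/2\rfloor+1$ and $\mathfrak v=\R A$ with $A$ injective gives a limit set that is a subspace of dimension $\lfloor n/2\rfloor$. So the dimension in Theorem \ref{t:par}(2) cannot be increased.
\end{example}

\begin{proposition}
Let $N$ be a closed smooth manifold. For some $n$ there is a free Abelian, purely parabolic, complex Kleinian group in $\PSL(n+1,\C)$ whose limit set is a cone, with vertex a projective subspace, over a copy of $N$.
\end{proposition}

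\begin{proof}
By the Nash--Tognoli theorem, $N$ is diffeomorphic to the real locus of a smooth projective variety over $\R$; see \cite{Kol}. After a Veronese embedding we may assume that $N\subset\PP^{p-1}_\R$, with $p\geq 2$, is defined by equations $Q_j(a,a)=0$, $1\le j\le r$, where the $Q_j$ are real symmetric bilinear forms. For $a\in\R^p$ and $z\in\C^p$ put
\[
A_az=\big(a\wedge z,\,Q_1(a,z),\dots,Q_r(a,z)\big).
\]
For $a,z\neq0$, this vanishes exactly when $[z]=[a]\in N$. Now apply Example \ref{e:cone} to $\mathfrak v=\{A_a:a\in\R^p\}$.
\end{proof}

For $p=2$ and $r=0$ this is the cone of lines over a circle of \cite{BCNS}.

\begin{example}[No largest domain; compare \cite{CLU,CLSS}]
Let $\Gamma$ be the cyclic group acting on $\C^3\subset\PP^3$ by
\[
z'=\gamma^k(z)=(z_1+kz_2+\tfrac12k^2z_3,\ z_2+kz_3,\ z_3).
\]
The points $x_\pm=(0,\pm1,0)$ lie outside $S(\f)$. They are related, since $\gamma^k(0,1,-2/k)=(0,-1,-2/k)$. Thus $\Lambda_\Kul\neq S(\f)$. On the other hand $z_1'-z_1=k(z_2+z_2')/2$, so the orbit of a small ball around either point is a domain. No domain contains both of these domains.
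\end{example}

\begin{example}[Empty equicontinuity region]
Let $\mathfrak L$ be a discrete subgroup of rank $3$ of the dual of $\C^2$. Let $(\ell,t)\in\mathfrak L\times\Z$ act on $(\C\oplus\C^2)^2=\C^6$ by
\[
(s_1,z_1;s_2,z_2)\mapsto\big(s_1+ts_2+\ell(z_1+tz_2),\ z_1+tz_2;\ s_2+\ell(z_2),\ z_2\big).
\]
A point for which $z_1,z_2$ is a basis of $\C^2$ lies outside $S(\f)$. So $\Omega_\Kul$ is dense in $\PP^5$.

Now let $t\to\infty$, and let $\ell\to\infty$ in a direction $\ell_\infty$. After rescaling, the matrices converge to a matrix with kernel $\{\ell_\infty(z_2)=0\}$. As $\ell_\infty$ ranges over the directions in the real span of $\mathfrak L$, these kernels cover $\PP^5$. The equicontinuity region avoids the kernels of all such limits \cite[Proposition 2.5]{CLU}, so it is empty.
\end{example}

\section{Envelopes of discrete groups}\label{s:env}

\begin{definition}\label{d:env}
A subgroup $G\subset\SL(n+1,\C)$ is \emph{admissible} if it is the kernel of a continuous morphism $\varphi:H\to\R^m$, where $H$ is the identity component, in the usual topology, of a real algebraic subgroup. It is an \emph{envelope} of $\Gamma$ if moreover a finite index subgroup of $\Gamma$ is a lattice in $G$.
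\end{definition}

We refer to \cite{OV} for the structure of real algebraic groups. The Levi and Iwasawa decompositions give $H=KM$, where $K$ is compact and connected and $M=A\ltimes U$ is a semi-algebraic split group. In a suitable basis $A$ consists of positive diagonal matrices and $U$ of unipotent upper triangular matrices. The image of $\varphi$ is a vector space and $\varphi(K)=0$. Hence $G$ is connected, $F=G\cap M$ is a split group, and
\begin{equation}\label{e:KF}
G=KF=FK .
\end{equation}

\begin{lemma}\label{l:lat}
A lattice in a closed subgroup with finitely many components has an envelope.
\end{lemma}

\begin{proof}
We may assume that the closed subgroup $G_0$ is connected. Let $H$ be the identity component of its Zariski closure. By a theorem of Chevalley, the Lie algebras of $G_0$ and $H$ have the same derived algebra. So $G_0$ is normal in $H$, and $H/G_0$ is the product of a compact torus and a vector group. Let $G$ be the preimage of the torus. Then $G$ is admissible and $G/G_0$ is a compact group, so a lattice in $G_0$ is a lattice in $G$.
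\end{proof}

\subsection{Solvable groups}
We use Malcev's theorems in the following form \cite[Chapter II]{Ra}. A discrete Zariski dense subgroup $\Delta$ of a real unipotent group $C$ is cocompact and polycyclic of rank $\dim C$. Moreover, the $\Z$-span of $\log\Delta$ is a lattice in the Lie algebra of $C$.

\begin{proposition}\label{p:solv}
A virtually solvable discrete group $\Gamma$ has an envelope $G=T\ltimes F$, where $T$ is a compact torus and $F$ is a split group with Lie algebra $\f(\Gamma)$. A finite index subgroup of $\Gamma$ is cocompact in $G$. The group $\Gamma$ is virtually polycyclic of rank $\dim F$.
\end{proposition}

\begin{proof}
Let $H$ be the identity component of the Zariski closure of $\Gamma$. Then $\Gamma_0=\Gamma\cap H$ has finite index in $\Gamma$ and is Zariski dense in $H$. The group $H$ is connected and solvable, so we may assume that it is upper triangular. In the decomposition $H=KM$, the group $T=K$ is then a torus, and $M=H\cap B$ is normal in $H$.

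Let $C$ be the Zariski closure of $\Delta_0=[\Gamma_0,\Gamma_0]$. It is a unipotent subgroup of $M$, and $\Delta_0$ is cocompact in it. By Zariski density, $C$ is normal in $H$ and $H/C$ is Abelian. The quotient $V=H/TC\cong M/C$ is simply connected, so it is a vector group. Let $\psi:H\to V$ be the projection.

The preimage under $\psi$ of a compact set lies in a set $Q\Delta_0$ with $Q$ compact. So it meets $\Gamma_0$ in finitely many cosets of $\Delta_0$. Hence $\psi(\Gamma_0)$ is discrete, and $\psi$ has finite kernel on $\Gamma_0/\Delta_0$. Let $W$ be the real span of $\psi(\Gamma_0)$, and let $G=\psi^{-1}(W)$. This group is admissible. Since $\psi(\Gamma_0)$ is cocompact in $W$, the same observation shows that $\Gamma_0$ is cocompact in $G$. We have $G=T\ltimes F$ with $F=G\cap M$, and $\Gamma$ is virtually polycyclic of rank $\dim C+\dim W=\dim F$.

It remains to identify the Lie algebra of $F$. Let $\gamma=e\exp X_\gamma\in\Gamma_0$. A real algebraic group contains the Jordan components of its elements, together with the one-parameter groups through the hyperbolic and unipotent ones. So $\exp X_\gamma\in M$ and $e\in H$. The powers of $e$ are bounded, so $\psi(e)=0$ and $\psi(\exp X_\gamma)=\psi(\gamma)$. Thus $\exp X_\gamma\in F$. The $X_\gamma$ with $\gamma\in\Delta_0$ span the Lie algebra of $C$, and the images of all the $X_\gamma$ span $W$. Finally, $X_{\gamma^j}=jX_\gamma$ for every $\gamma\in\Gamma$, so $\f(\Gamma)=\f(\Gamma_0)$.
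\end{proof}

\subsection{Groups without loxodromic elements}
The first step of the next proof is the argument for distal linear groups; compare \cite{CG}.

\begin{proposition}\label{p:unip}
A discrete group $\Gamma$ without loxodromic elements is virtually solvable. In its envelope $T\ltimes F$, the group $F$ is unipotent and commutes with $T$.
\end{proposition}

\begin{proof}
Take a composition series of the $\Gamma$-module $\C^{n+1}$. By Burnside's theorem, the image of $\Gamma$ spans the endomorphism algebra of each simple factor. The traces of its elements are bounded and the trace form is non-degenerate, so this image is bounded. Hence $\Gamma$ lies in a closed group of block triangular matrices with diagonal blocks in compact groups. That group is amenable, so its discrete subgroup $\Gamma$ contains no free group of rank two. By the Tits alternative \cite{Ti}, $\Gamma$ is virtually solvable.

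We use the notation of the previous proof. The real algebraic conditions $|h_{jj}|^2=1$ hold on $\Gamma_0$, hence on $H$. So $M$ is unipotent.

For $\gamma\in\Gamma_0$, the map $\operatorname{Ad}\gamma$ preserves a lattice in the Lie algebra $\mathfrak c$ of $C$, and its eigenvalues have modulus one. Its characteristic polynomial on $\mathfrak c$ therefore has bounded integer coefficients. So this polynomial takes finitely many values on $\Gamma_0$, and by Zariski density on $H$. Since $H$ is connected, it is constant. Thus the compact group $T$ acts unipotently, hence trivially, on $\mathfrak c$. It also acts trivially on $M/C$. By complete reducibility it centralizes $M$.
\end{proof}

\section{Dynamics of groups with an envelope}\label{s:dyn}

\subsection{A dimension count}
Part (1) of the next lemma is in the spirit of the stabilizers of unbounded definable curves of Peterzil and Steinhorn \cite{PS}.

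\begin{lemma}\label{l:dim}
Let $F$ be a split group of dimension $d\geq1$, with Lie algebra $\f$.
\begin{enumerate}
\item If $f_k\to\infty$ in $F$ and $f_kx\to y$, then $y\in S(\f)$.
\item The points $y$ such that $(x,y)\in D(F)$ for some $x\notin S(\f)$ form a definable set of dimension at most $2n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\f\cup\{\infty\}$ with a sphere by stereographic projection.

(1) Fix $x$, and let $A_x$ be the set of all such limits $y$. The graph of $X\mapsto\exp(X)x$ is definable, of dimension $d$, and closed in $\f\times\PP^n$. Its closure in $(\f\cup\{\infty\})\times\PP^n$ is obtained by adding $\{\infty\}\times A_x$. By (T1), $\dim A_x<d$. The set $A_x$ is $F$-invariant, and orbits outside $S(\f)$ have dimension $d$. So $A_x\subset S(\f)$.

(2) Argue in the same way with the graph of $(X,x)\mapsto\exp(X)x$. It has dimension $d+2n$, and its closure is obtained by adding $\{\infty\}\times D(F)$. Hence $D(F)$ is definable and
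\[
\dim D(F)\le d+2n-1 .
\]
If $(x,y)\in D(F)$ and $x\notin S(\f)$, then the fibre of $D(F)$ over $y$ contains the orbit $Fx$, which has dimension $d$. The claim follows from (T2).
\end{proof}

In the rest of this section $G=KF$ is an envelope of an infinite discrete group $\Gamma$, and $H$, $M$, $\varphi$ are as in Section \ref{s:env}. Passing to a finite index subgroup, we assume that $\Gamma$ is a lattice in $G$. We let $\mu$ be the finite right $G$-invariant measure on $\Gamma\backslash G$, and $S$ the set of points with non-compact stabilizer in $G$. Since $G$ is normal in $H$, the set $S$ is $H$-invariant.

\begin{lemma}\label{l:S}
We have $S=K\cdot S(\f)$. In particular $S$ is compact and semi-algebraic. If $g_k\to\infty$ in $G$ and $g_kx\to y$, then $y\in S$.
\end{lemma}

\begin{proof}
Suppose $g_k\to\infty$ and $g_kx\to y$. Write $g_k=\kappa_kf_k$ as in \eqref{e:KF}, and pass to a subsequence with $\kappa_k\to\kappa$. Then $f_kx\to\kappa^{-1}y$, so $y\in K\cdot S(\f)$ by Lemma \ref{l:dim}(1). Applying this to a divergent sequence in the stabilizer of $x\in S$ gives $S\subset K\cdot S(\f)$.

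Conversely, a point of $K\cdot S(\f)$ is fixed by a conjugate of a non-trivial one-parameter subgroup of $F$, and such a subgroup is closed and non-compact. Finally, compact linear groups are real algebraic, so $K\cdot S(\f)$ is semi-algebraic.
\end{proof}

\subsection{The sets $L_0$ and $L_1$}

\begin{proposition}\label{p:L01}
We have $L_0(\Gamma)\cup L_1(\Gamma)=S$, and no domain of $\Gamma$ meets $S$.
\end{proposition}

\begin{proof}
Lemma \ref{l:S} gives $L_0\cup L_1\subset S$. Now let $x\in S$. By the same lemma there is $g\in G$ fixing $x$ with $g^j\to\infty$. Apply the Poincar\'e recurrence theorem to right multiplication by $g$ on $\Gamma\backslash G$. For almost every $h\in G$ we obtain $j_k\to\infty$ and $\gamma_k\in\Gamma$ with $\gamma_khg^{j_k}\to h$. Then $\gamma_k\to\infty$ and
\[
\gamma_k(hx)=\gamma_khg^{j_k}x\longrightarrow hx .
\]
So $hx$ belongs to $L_0$ or to $L_1$, and it belongs to no domain. The element $h$ can be taken arbitrarily close to the identity. Since $L_0\cup L_1$ is closed and domains are open, the same conclusions hold for $x$.
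\end{proof}

\subsection{The set $L_2$}
For a closed subgroup $J\subset G$ put
\[
E(J)=\{y:(x,y)\in D(J)\text{ for some }x\notin S\}.
\]
By Proposition \ref{p:L01}, $L_2(\Gamma)=\overline{E(\Gamma)}$.

\begin{proposition}\label{p:L2}
We have $E(G)=E(F)$ and $L_2(\Gamma)=\overline{E(F)}$. This set has dimension at most $2n-1$.
\end{proposition}

\begin{proof}
Since $G=FK$, a pair $(x,y)\in D(G)$ gives a pair $(\kappa x,y)\in D(F)$ for some $\kappa\in K$. As $S$ is $K$-invariant, $E(G)=E(F)$. Clearly $E(\Gamma)\subset E(G)$.

Now let $y\in E(G)$, say $g_kx_k\to y$ with $g_k\to\infty$ and $x_k\to x\notin S$. Let $O$ be a relatively compact neighbourhood of the identity in $G$. Choose a compact set $Q\subset G$ such that the measures of the images of $O$ and $Q$ in $\Gamma\backslash G$ add up to more than $\mu(\Gamma\backslash G)$. By invariance of $\mu$, the images of $Og_k$ and $Q$ meet. So
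\[
o_kg_k=\gamma_kq_k\qquad\text{with }o_k\in O,\ \gamma_k\in\Gamma,\ q_k\in Q .
\]
Along a subsequence, $o_k\to o\in\overline O$ and $q_k\to q$. Then $\gamma_k\to\infty$, $q_kx_k\to qx\notin S$ and $\gamma_k(q_kx_k)\to oy$. Hence $oy\in E(\Gamma)$. Shrinking $O$ gives $y\in\overline{E(\Gamma)}$.

The bound on the dimension follows from Lemma \ref{l:dim}(2), the inclusion $S(\f)\subset S$, and (T1).
\end{proof}

\begin{proposition}\label{p:sa}
The set $E(F)$ is semi-algebraic.
\end{proposition}

\begin{proof}
Let $D'$ be the set of pairs $(x,y)$ for which there are $x_k\to x$ and $h_k\to\infty$ in $M$, with $\varphi(h_k)$ bounded and $h_kx_k\to y$. It contains $D(F)$. Given such a sequence, we can write $h_k=f_kc_k$ with $f_k\in F$ and $(c_k)$ bounded in $M$. So $(cx,y)\in D(F)$ for some $c\in M$. Since $M$ preserves $S$,
\[
E(F)=\{y:(x,y)\in D'\text{ for some }x\notin S\}.
\]
It is therefore enough to show that $D'$ is semi-algebraic.

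Write $h\in M$ as $h=au$ with $a\in A$ and $u\in U$, and view $a$ as a point of $\R^{n+1}_{>0}$. Then
\[
\varphi(h)=\alpha(\log a)+\beta(\log u),
\]
where $\alpha$ and $\beta$ are linear maps, and we extend $\alpha$ linearly to $\R^{n+1}$. The map $u\mapsto\log u$ is polynomial. Hence the set
\[
Z=\Big\{\big(p,\,(x,hx,\|h\|^{-1}),\,t,\,a\big):\ h=au\in M,\ x\in\PP^n,\ t\in\R^{n+1},\ |\alpha(t)+\beta(\log u)|\le p\Big\}
\]
is semi-algebraic. In the notation of Lemma \ref{l:log}, $(x,y)\in D'$ if and only if $(p,(x,y,0))\in Y(Z)$ for some $p\in\R$. Indeed, in one direction we take $t_k=\log a_k$. In the other, the boundedness of $\log a_k-t_k$ and of $\alpha(t_k)+\beta(\log u_k)$ gives that of $\varphi(h_k)$. Lemma \ref{l:log} now finishes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:env}]
An envelope exists by Lemma \ref{l:lat} or Proposition \ref{p:solv}. Parts (1)--(3) follow from Lemma \ref{l:S} and Propositions \ref{p:L01}, \ref{p:L2} and \ref{p:sa}. If $S=\PP^n$, there is no domain, by (1). Otherwise $\PP^n\setminus S$ is a non-empty open set, and by (2) it is not contained in $L_2(\Gamma)$. So $\Omega_\Kul(\Gamma)\neq\emptyset$.
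\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Propositions \ref{p:solv} and \ref{p:unip}, $\Gamma$ has an envelope $G=T\ltimes F$, where $F$ has Lie algebra $\f$ and $\dim\f$ is the rank of $\Gamma$. Since $T$ normalizes $F$, Lemma \ref{l:S} gives $S=S(\f)$. Therefore
\begin{equation}\label{e:formula}
\Lambda_\Kul(\Gamma)=S(\f)\ \cup\ \overline{\{y:(x,y)\in D(\exp\f)\text{ for some }x\notin S(\f)\}} .
\end{equation}
If $S(\f)\neq\PP^n$, it is a nowhere dense algebraic set, so it has dimension at most $2n-1$. Parts (1) and (2) now follow from Theorem \ref{t:env}.

(3) If $\Gamma$ is complex Kleinian, there is a point outside $S(\f)$. Its $F$-orbit has dimension $\dim\f$, so $\dim\f\le2n$. Example \ref{e:cone} attains the bound.

Suppose that equality holds. Then all the $F$-orbits outside $S(\f)$ are open. So they are the components of $\PP^n\setminus S(\f)$, and there are finitely many. Each is equivariantly homeomorphic to $F$, so $F$ acts properly on their union. By \eqref{e:formula}, $\Lambda_\Kul(\Gamma)=S(\f)$, and by Proposition \ref{p:L01} its complement contains every domain. The connected group $G$ preserves each component and is transitive on it. A finite index subgroup of $\Gamma$ is cocompact in $G$, so the quotient is compact.

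(4) After conjugation $\f\subset\mathfrak b$. The subalgebras of $\mathfrak b$ form an algebraic subset of a finite union of real Grassmannians. As $\f$ ranges over this set, the right side of \eqref{e:formula} is a definable family. Now apply (T3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:par}]
By Proposition \ref{p:unip} the envelope is $T\times F$, with $F$ unipotent. We write $S=S(\f)$ and $E=E(F)$, so that $\Lambda_\Kul=S\cup\overline E$.

(1) The group $\Gamma$ is finitely generated. By Selberg's lemma it has a torsion free subgroup of finite index that is a lattice in $T\times F$. This subgroup projects injectively onto a lattice $\Delta\subset F$, so it is the graph of a morphism $\rho:\Delta\to T$. Conversely, such a graph is discrete, and $\rho(\delta)\delta$ has unitary eigenvalues and unipotent part $\delta$. The rank is $\dim F$, which is at most the dimension $n(n+1)$ of the full upper unitriangular group. The unitriangular matrices over $\Z[i]$ attain this value.

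(2) Let $x\in S$. Then $x\in\PP(\ker X)$ for some nilpotent $X\in\f\setminus\{0\}$. By the Jacobson--Morozov theorem there is an action of $\SL(2,\C)$ on $\C^{n+1}$ in which $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts as $\exp tX$. Let $V_0$ be the zero weight space and $V_+$ the sum of the positive weight spaces. The subspace $P=\PP(V_0\oplus V_+)$ contains $x$ and has dimension at least $\lfloor n/2\rfloor$. We claim that $P\subset\Lambda_\Kul$.

We have $\exp tX=\varepsilon_tw_t\varepsilon_t$, where
\[
\varepsilon_t=\begin{pmatrix}1&0\\1/t&1\end{pmatrix},\qquad w_t=\begin{pmatrix}0&t\\-1/t&0\end{pmatrix}.
\]
As $t\to\infty$, we have $\varepsilon_t\to1$, and both $w_t$ and $w_t^{-1}$ tend to zero on $V_+$. On $V_0$, the element $w_t$ acts as the automorphism $w_1$. For $v=v_0+v_+\in V_0\oplus V_+$ and $v_+'\in V_+$, put $v_t=\varepsilon_t^{-1}(v+w_t^{-1}v_+')$. Then
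\[
v_t\to v,\qquad\exp(tX)v_t\to w_1v_0+v_+' .
\]
If $P\not\subset S$, then $P\setminus S$ is dense in $P$. Since $v'_+$ is arbitrary, these limits show that $E\cap P$ is dense in $P$. This proves the claim. As $n\ge2$, every point of $S$ lies on a line contained in $\Lambda_\Kul$.

Next let $y\in E\setminus S$. The argument here is a special case of the destination formula of \cite{CLSS}. There are $f_k\to\infty$ in $F$ and unit vectors $v_k\to v$, $v_k'\to v'$ with $[v]\notin S$, $[v']=y$ and $f_kv_k=\lambda_kv_k'$, where $\lambda_k>0$. We may assume that $f_k/\|f_k\|\to\Phi$ and $\lambda_k/\|f_k\|\to\theta$. Then $\Phi v=\theta v'$.

By Lemma \ref{l:dim}(1), $[\Phi u]\in S$ whenever $\Phi u\ne0$. Since $y\notin S$, this forces $\theta=0$. Choose $u$ with $\Phi u\neq0$; then $[\Phi u]\ne y$. For every $c\in\C$,
\[
v_k+\frac{c\lambda_k}{\|f_k\|}u\to v,\qquad
\lambda_k^{-1}f_k\Big(v_k+\frac{c\lambda_k}{\|f_k\|}u\Big)\to v'+c\,\Phi u .
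\]
So the line through $y$ and $[\Phi u]$ lies in $\overline E$. The space of lines is compact, so the points of $\overline E\setminus S$ also lie on lines contained in $\overline E$.

(3) Take $F$ upper triangular. It acts on the chart $\C^n=\{z_{n+1}=1\}$ by affine maps. The orbits in the hyperplane at infinity have dimension less than $2n$, so this hyperplane lies in $S$.

Let $J(z)$ be the real determinant, at $z\in\C^n=\R^{2n}$, of the vector fields given by a basis of $\f$. It is a polynomial in $z$. It is $F$-invariant, because the linear parts of the elements of $F$ and their adjoint maps have determinant one. It is constant and non-zero on an open orbit, hence on all of $\C^n$. So every orbit in $\C^n$ is open, $F$ is simply transitive on $\C^n$, and $\Lambda_\Kul=S$ is the hyperplane at infinity.

The compact group $T$ preserves $S$, so it acts affinely on $\C^n$ with a fixed point. It commutes with the transitive group $F$, so it is trivial.

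(4) Write $X(a,b,c)$ for the map $z\mapsto(az_2+bz_3,\,cz_3,\,0)$. Let $\ell=\{z_3=0\}$, and let $\Sigma$ be the union of the lines $\{az_2+bz_3=0\}$ with $(a,b)\in\f_0\setminus\{0\}$. Then $\Sigma\subset S\subset\Sigma\cup\ell$. If $\f_0\neq0$, then $\Sigma$ has the shape given in the statement. So it suffices to show that $\Lambda_\Kul=\Sigma$ if $\f_0\ne0$, and that $\Lambda_\Kul=\ell$ if $\f_0=0$. If $c$ vanishes on $\f$, this is Example \ref{e:cone}. Assume from now on that it does not.

Suppose $\f_0\neq0$. Since $[X(a,b,0),X(a',b',c')]=X(0,ac',0)$, the space $\f_0$ contains a non-zero pair with $a=0$. Thus $\ell\subset\Sigma=S$. Let $x_k\to x$ and $f_kx_k\to y$, with $f_k\in F$ and $x,y\notin S$. In the chart $z_3=1$, the element $f_k$ translates $z_2$ by its entry $c$, so these entries are bounded. Hence $f_k=f_k'q_k$, with $(q_k)$ bounded in $F$ and $f'_k$ in the subgroup $\{c=0\}$. By Example \ref{e:cone} this subgroup acts properly outside $\Sigma$, so $(f_k)$ is bounded. Therefore $\Lambda_\Kul=\Sigma$.

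Suppose $\f_0=0$. Then $c$ is injective on $\f$, so $\f$ is Abelian and $a=\kappa c$ for a constant $\kappa\in\C$. If $\kappa=0$, Example \ref{e:cone} gives $\Lambda_\Kul=\ell$. If $\kappa\ne0$, the entries of $\exp X$ above the diagonal are $\kappa c$, $c$ and $b+\kappa c^2/2$, and $|b|=O(|c|)$. So every divergent sequence in $F$ tends to $[1:0:0]\in S$ locally uniformly outside $\ell$. By the symmetry of $D(F)$ we get $E\subset\ell$. Hence $\Lambda_\Kul\subset\ell$, and equality follows from (2).
\end{proof}

\section{Appendix: A technical lemma on semi-algebraic sets}

The lemma says that logarithms which are known only up to a bounded error produce no transcendental limits. Limits of semi-algebraic sets under real powers, as in Step 1 below, also occur in the theory of logarithmic limit sets \cite{Al}. Logarithms and products of vectors are taken coordinatewise, and $|\cdot|$ is the maximum norm.

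\begin{lemma}\label{l:log}
Let $Z\subset\R^P\times\R^N\times\R^r\times\R^r_{>0}$ be semi-algebraic. Let $Y(Z)$ be the set of pairs $(p,y)$ for which there is a sequence $(p,y_k,t_k,a_k)\in Z$ with $y_k\to y$ and $\log a_k-t_k$ bounded. Then $Y(Z)$ is semi-algebraic.
\end{lemma}

\begin{proof}
We use induction on $r$, for all $P$ and $N$ at once. The pairs coming from sequences with $(t_k)$ bounded are those satisfying the following condition: there is $R$ such that for all $\epsilon>0$ some $(p,y',t,a)\in Z$ has $|y'-y|<\epsilon$, $|t|\le R$ and $R^{-1}\le a_j\le R$ for all $j$. They form a semi-algebraic set. This also settles the case $r=0$.

Any other sequence has a subsequence with the following property. For some index $i$ and some sign $\sigma$, the numbers $s_k=\sigma t_{k,i}$ tend to $+\infty$, and $t_k/s_k$ converges to a vector $\omega$ with $\omega_i=\sigma$. There are finitely many choices of $(i,\sigma)$, so we fix one. Let $Y_\omega$ be the set of pairs $(p,y)$ coming from such sequences. It suffices to prove that the condition $(p,y)\in Y_\omega$ is semi-algebraic in $(p,\omega,y)$.

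Write $\lambda^\omega=(\lambda^{\omega_1},\dots,\lambda^{\omega_r})$ for $\lambda>0$. There are unique expressions
\[
t=s\omega+t'\ \text{ with }t'_i=0,\qquad a=\lambda^\omega b\ \text{ with }b_i=1 .
\]
We regard $t'$ and $b$ as having $r-1$ coordinates. Along a sequence, $\log a-t$ is bounded if and only if $\log\lambda-s$ and $\log b-t'$ are bounded. In the space $\mathcal Q=\R^N\times\R^r\times\R^{r-1}_{>0}$ of points $q=(y,t,b)$, consider the following sets, which depend on $(p,\omega)$:
\[
Z_\lambda=\{q:(p,y,t,\lambda^\omega b)\in Z\},\qquad
Z_\infty=\{q:\dist(q,Z_\lambda)\to0\text{ as }\lambda\to\infty\}.
\]

\smallskip\noindent
\emph{Step 1. The condition $q\in Z_\infty$ is semi-algebraic in $(p,\omega,q)$.}
Replace $\lambda^\omega$ by a variable $\tau\in\R^r_{>0}$ in the definition of $Z_\lambda$. The inequality $\dist(q,Z_\lambda)<\epsilon$ becomes a semi-algebraic condition on $(p,q,\epsilon,\tau)$. So it is decided by the signs of finitely many polynomials $\sum_mc_m(p,q,\epsilon)\tau^m$.

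At $\tau=\lambda^\omega$, such a polynomial equals $\sum_mc_m\lambda^{\langle m,\omega\rangle}$. Group together the terms with equal exponents. For all large $\lambda$ the sign is that of the highest non-zero group, or zero if there is none. This eventual sign is a semi-algebraic function of $(p,q,\epsilon,\omega)$, which proves the claim.

We have also shown that the truth of $\dist(q,Z_\lambda)<\epsilon$ is eventually constant in $\lambda$. Consequently, if $\lambda_k\to\infty$, $q_k\in Z_{\lambda_k}$ and $q_k\to q\in\mathcal Q$, then $q\in Z_\infty$. Note also that $Z_\infty$ is closed in $\mathcal Q$.

\smallskip\noindent
\emph{Step 2. The convergence has a polynomial rate.}
Fix $(p,\omega)$. For $R\ge2$, let $\mathcal Q_R$ be the compact set where $|y|\le R$, $|t|\le R$ and $R^{-1}\le b_j\le R$ for all $j$. Consider the statement:
\begin{itemize}
\item[$(*)$] every point of $Z_\lambda\cap\mathcal Q_R$ is at distance less than $R^{-2}$ from $Z_\infty$, and every point of $Z_\infty\cap\mathcal Q_R$ is at distance less than $R^{-2}$ from $Z_\lambda$.
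\end{itemize}
For fixed $R$, it holds for all large $\lambda$. The first half follows from compactness and the end of Step 1. The second follows by covering $Z_\infty\cap\mathcal Q_R$ with finitely many small balls centred in this set.

Let $u(R)$ be the infimum of the $\lambda_0\ge1$ such that $(*)$ holds for all $\lambda>\lambda_0$. The function $u$ is definable from power functions. By (T4) there is $\nu$ such that $(*)$ holds whenever $R$ is large and $\lambda\geq R^\nu$.

\smallskip\noindent
\emph{Step 3. Elimination of $\lambda$.}
Call a sequence $q_k=(y_k,s_k\omega+t_k',b_k)$ in $\mathcal Q$ \emph{good} if
\[
y_k\to y,\qquad s_k\to\infty,\qquad|t_k'|/s_k\to0,\qquad\log b_k-t'_k\text{ is bounded}.
\]
Thus $(p,y)\in Y_\omega$ if and only if there is a good sequence with $q_k\in Z_{\lambda_k}$ and $\log\lambda_k-s_k$ bounded.

For a good sequence, let $R_k$ be the least $R\ge2$ with $q_k\in\mathcal Q_R$. Then $R_k\to\infty$ and $\log R_k=o(s_k)$. So if $\log\lambda_k-s_k$ is bounded, then $\lambda_k\ge R_k^\nu$ for large $k$, and $(*)$ applies to $(R_k,\lambda_k)$. Moving $q_k$ by less than $R_k^{-2}$ changes $y_k$, $s_k$, $t_k'$ and $\log b_k$ by $o(1)$, so the sequence stays good.

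The first half of $(*)$ now shows that if $(p,y)\in Y_\omega$, then there is a good sequence in $Z_\infty$. The second half, with $\lambda_k=e^{s_k}$, gives the converse.

Finally, let
\[
Z'=\big\{\big((p,\omega),(y,\eta),t',b\big):\ \text{for some }s>0,\ (y,s\omega+t',b)\in Z_\infty\text{ and }\eta s=1+|t'|\big\}.
\]
By Step 1 this is a semi-algebraic set as in the statement of the lemma, with $r-1$ in place of $r$. A good sequence in $Z_\infty$ exists if and only if $((p,\omega),(y,0))\in Y(Z')$. By the induction hypothesis, this condition is semi-algebraic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Alessandrini, \emph{Logarithmic limit sets of real semi-algebraic sets}, arXiv:0707.0845.

\bibitem{BCNS} W. Barrera, A. Cano, J. P. Navarrete, J. Seade, \emph{Discrete parabolic groups in $\PSL(3,\C)$}, arXiv:1802.08360.

\bibitem{BCNS2} W. Barrera, A. Cano, J. P. Navarrete, J. Seade, \emph{Elementary groups in $\PSL(3,\C)$}, arXiv:2307.03834.

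\bibitem{BMN} W. Barrera, E. Montiel, J. P. Navarrete, \emph{Action of $\R$-Fuchsian groups on $\PP^n_\C$}, arXiv:2305.00153.

\bibitem{CLU} A. Cano, L. Loeza, A. Ucan-Puc, \emph{Projective cyclic groups in higher dimensions}, Linear Algebra Appl. 531 (2017), 169--209.

\bibitem{CLSS} A. Cano, M. M. L\'opez-Flores, J. Seade, A. Shaw, \emph{Cartan dynamics and limit sets on flag manifolds}, arXiv:2611.17510.

\bibitem{CLSS2} A. Cano, M. M. L\'opez-Flores, J. Seade, A. Shaw, \emph{Levi dynamics and largest domains of discontinuity on flag manifolds}, arXiv:2611.29949.

\bibitem{CG} J.-P. Conze, Y. Guivarc'h, \emph{Remarques sur la distalit\'e dans les espaces vectoriels}, C. R. Acad. Sci. Paris S\'er. A 278 (1974), 1083--1086.

\bibitem{DGH} F. Diaf, B. Galiay, M. Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

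\bibitem{Fr} C. Frances, \emph{Lorentzian Kleinian groups}, Comment. Math. Helv. 80 (2005), 883--910.

\bibitem{FG} D. Fried, W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.

\bibitem{Kob} T. Kobayashi, \emph{Proper action on a homogeneous space of reductive type}, Math. Ann. 285 (1989), 249--263.

\bibitem{Kol} J. Koll\'ar, \emph{Nash's work in algebraic geometry}, Bull. Amer. Math. Soc. 54 (2017), 307--324.

\bibitem{Ku} R. S. Kulkarni, \emph{Groups with domains of discontinuity}, Math. Ann. 237 (1978), 253--272.

\bibitem{Mi} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994), 79--94.

\bibitem{OV} A. L. Onishchik, E. B. Vinberg, \emph{Lie groups and algebraic groups}, Springer, 1990.

\bibitem{PS} Y. Peterzil, C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999), 769--786.

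\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{SV} J. Seade, A. Verjovsky, \emph{Actions of discrete groups on complex projective spaces}, Contemp. Math. 269 (2001), 155--178.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem{To} M. Toledo-Acosta, \emph{The dynamics of solvable subgroups of $\PSL(3,\C)$}, Bull. Braz. Math. Soc. (N.S.) 53 (2022), 127--171.

\bibitem{Wi} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996), 1051--1094.

\end{thebibliography}

\end{document}
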